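# Singular symplectic forms with normal Martinet hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domitrz asked whether a degenerate closed 2-form is locally determined by its Martinet hypersurface and its restriction to that hypersurface. He found complete sets of invariants when the hypersurface is smooth or has an isolated quasi-homogeneous singularity. We extend his theorems to all normal hypersurfaces, in the holomorphic, real analytic and smooth categories. The restriction and the canonical orientation determine the form, except in one explicit family. That family contains a continuous modulus which the known invariants do not detect. Outside a set of germs of infinite codimension, the hypersurface and the restriction alone suffice, provided the hypersurface is not a single point.

## 1. Introduction

### 1.1. Setting

We work with germs at $0\in\mathbb K^m$, where $m=2n\ge4$. They are holomorphic ($\mathbb K=\mathbb C$), or real analytic or $C^\infty$ ($\mathbb K=\mathbb R$). Write $\mathcal O$ for the ring of function germs, $\mathfrak m$ for its maximal ideal, and $\Lambda^k$ for the germs of $k$-forms. Two forms are *equivalent* if a diffeomorphism germ of $(\mathbb K^m,0)$, in the given category, takes one to the other.

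Fix a volume form $\Omega$. A *singular symplectic form* is a closed $\omega\in\Lambda^2$ such that $\omega^n=f\Omega$, where $f(0)=0$ and $\Sigma=\{f=0\}$ is nowhere dense. Its *Martinet hypersurface* is $\Sigma$, always taken with the ideal $(f)$. We call $\Sigma$ *smooth* if $df(0)\ne0$, and *singular* otherwise. The *restriction* of $\omega$ is its pullback to
$$\Sigma_{\rm reg}=\{f=0,\ df\neq0\}.$$

Thus $\omega_0$ and $\omega_1$ have the same Martinet hypersurface when $\omega_1^n=g\,\omega_0^n$ for a unit $g$. Over $\mathbb R$ they have the *same orientation* if $g(0)>0$. This expresses equality of the canonical orientations of $\Sigma_{\rm reg}$ used in [D]. Over $\mathbb C$ all orientation conditions are void.

The form $\omega$ is a *fold* if $df\wedge\omega^{n-1}|_0\neq0$. This property depends only on the hypersurface and the restriction. All folds are equivalent [Mar].

### 1.2. Previously known results

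Generic singularities in dimension four were studied by Martinet [Mar], Roussarie [Ro] and Golubitsky–Tischler [GT]. The strongest determination theorems that I know are due to Domitrz [D], building on [DJP]. They say that two forms with the same Martinet hypersurface, restriction and orientation are equivalent in each of the following cases.

1. $\Sigma$ is smooth and the kernels of $\omega_i^{n-1}|_0$ agree [D, Theorems 2.2 and 2.3].
2. $\Sigma$ is smooth and the restriction satisfies a nondegeneracy condition on its 1-jet [D, Theorem 4.1].
3. $\Sigma$ is smooth, $m=4$, the forms are analytic, and the kernel of the restriction contains no vector field that is nonzero at $0$ [D, Theorems 5.1 and 5.2].
4. $\Sigma$ is quasi-homogeneous with an isolated singularity [D, Theorem 6.6].

For smooth $\Sigma$ and $m=4$, the orientation can be omitted under a regular sequence condition [D, Theorem 5.4].

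For singular *contact* structures, Jakubczyk and Zhitomirskii [JZ] proved determination by the restriction, with an exceptional set of infinite codimension in the holomorphic case. Their result is the model for Theorem C below.

### 1.3. New results

Call an analytic germ $f$ *normal* if the complex set $\{f=0,\ df=0\}$ is empty or has codimension at least 3 in $(\mathbb C^m,0)$. Equivalently, $\mathbb C\{x\}/(f)$ is a normal domain.

**Definition.** The Martinet hypersurface is *normal* under the following conditions.

- Holomorphic category: $f$ is normal.
- Real analytic category: $f$ is normal and $0\in\overline{\Sigma_{\rm reg}}$.
- Smooth category: in some smooth coordinates $(f)$ has a normal real analytic generator, and $\Sigma_{\rm reg}$ is dense in $\Sigma$.

Smooth hypersurfaces are normal. So is every isolated singularity (finite Milnor number) with $\Sigma\ne\{0\}$; in the smooth category this uses finite determinacy [T]. If $\Sigma=\{0\}$, there is no restriction to compare.

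The Martinet hypersurface of a form transverse to the rank strata is also normal (see §7.2). It is singular along the locus of corank at least four, which has codimension six. Such singularities are non-isolated when $m\ge8$, so none of the results of §1.2 applies to them.

**Theorem A.** *Let $\omega_0,\omega_1$ have the same normal Martinet hypersurface and the same restriction, and suppose they are not folds. Then there is a vector field $V$ with*
$$i_V\omega_0\in f\Lambda^1,\qquad \omega_1=\omega_0+L_V\omega_0 .$$
*Every such field satisfies $V(f)\in(f)$, and the vector $v=V(0)$ does not depend on the choice of $V$.*

*If $v=0$ and the orientations agree, then $\omega_0$ and $\omega_1$ are equivalent. When $\Sigma$ is smooth, $v=0$ if and only if $\ker\omega_0^{n-1}|_0=\ker\omega_1^{n-1}|_0$.*

The main theorems of [D] are thus the case $df(0)\ne0$. Next we describe the forms for which $v$ can be nonzero. Call $\omega$ *cylindrical* if there is a vector field $Z$ with
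$$Z(0)\ne0,\qquad Z(f)\in(f),\qquad i_Z\omega\in f\Lambda^1 .$$
In coordinates $(z,w,p_1,q_1,\dots,p_{n-1},q_{n-1})$, for $F=F(w,p,q)$ and $c\in\mathbb K$, put
$$\tau=\sum_{i=1}^{n-1}dp_i\wedge dq_i,\qquad \omega_{F,c}=\tau+d\big((z+c)F\,dw\big).$$
Then $\omega_{F,c}^n=nF\,dz\wedge dw\wedge\tau^{n-1}$. The hypersurface, restriction and orientation do not depend on $c$. If $F(0)=0$ and $dF(0)=0$, neither does $\omega_{F,c}|_0$.

**Theorem B.** *Let $\omega$ have a normal Martinet hypersurface.*

1. *If $\omega$ is not cylindrical, it is determined up to equivalence by its Martinet hypersurface, restriction and orientation. This applies in each of the following cases:*
   - *$\omega|_0$ has corank at least four;*
   - *$\Sigma$ has an isolated singularity, quasi-homogeneous or not;*
   - *$\Sigma$ is smooth and the kernel of the restriction contains no vector field that is nonzero at $0$.*
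2. *If $\omega$ is cylindrical, it is equivalent to some $\omega_{F,0}$. If moreover $\Sigma$ is singular, every form with the same Martinet hypersurface and restriction as $\omega$ is equivalent to $\omega_{F,c}$ for this $F$ and some $c$.*
3. *The parameter $c$ cannot be removed in general. For $F=wp_1+q_1^2+w^4/3$ the hypersurface is normal, and $\omega_{F,c}$ is equivalent to $\omega_{F,c'}$ if and only if $c'=\pm c$.*

Part 1 removes quasi-homogeneity from result 4 of §1.2, and extends result 3 to all dimensions and to the smooth category. Part 3 shows that the invariants in result 1 are not complete for singular hypersurfaces.

Let $I(\omega)\subset\mathcal O$ be the ideal generated by $f$ and the coefficients of $df\wedge\omega^{n-1}$. Its zeros are the points where $\omega$ is neither symplectic nor a fold. Let $\hat I(\omega)\subset\mathbb K[[x]]$ be the ideal generated by the corresponding Taylor series. The unit ideal has infinite height.

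A set of closed 2-form germs has *infinite codimension* if its $k$-jets lie in algebraic sets whose codimensions, among $k$-jets of closed 2-forms, tend to infinity.

**Theorem C.** *The following hold in all three categories.*

1. *If $\Sigma$ is normal and $\operatorname{ht}\hat I(\omega)\ge3$, then every form with the same Martinet hypersurface and restriction is equivalent to $\omega$. No condition on kernels or orientations is needed.*
2. *Outside a set of infinite codimension, every singular symplectic form with $\Sigma\neq\{0\}$ satisfies the hypotheses of part 1.*

Normality cannot be weakened to reducedness in Theorems A and B. The forms
$$\omega_0=x_1\,dx_1\wedge dy_1+x_2\,dx_2\wedge dy_2,\qquad \omega_1=\omega_0+dx_1\wedge dx_2$$
have the same square and the same restriction to $\{x_1x_2=0\}$. But their coranks at $0$ are four and two.

## 2. Tools

We use the following published results.

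**(T1) Resolution and comparison** ([H]; [BS, Ch. III]). Let $(\Sigma,0)=\{f=0\}$ be a normal complex hypersurface. There is a resolution $\pi:\tilde\Sigma\to\Sigma$ such that, near each point of $E=\pi^{-1}(0)$, the ideal $\mathcal I=\mathfrak m\mathcal O_{\tilde\Sigma}$ is generated by a monomial in coordinates centred there. One has $\pi_*\mathcal O_{\tilde\Sigma}=\mathcal O_\Sigma$. By Grauert's comparison theorem, the natural map
$$\mathbb C[[x]]/(f)\longrightarrow\varprojlim_k H^0(E,\mathcal O_{\tilde\Sigma}/\mathcal I^k)$$
is an isomorphism.

**(T2) Malgrange's theorems** [Mal, Ch. VI]. The ring of smooth germs is flat over the ring of real analytic germs. The analytic ideal of a coherent real analytic set germ generates the ideal of smooth germs vanishing on it.

**(T3) Uniformization** [BM2]. A closed real analytic subset $Z$ of a real analytic manifold is the image of a proper real analytic map $\rho$ from a real analytic manifold.

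We will also use this consequence: *if a smooth function $u$ has zero derivative along every smooth curve in $Z$, then $u|_Z$ is locally constant.* Indeed, $u\circ\rho$ is locally constant. By properness, the continuous function $u|_Z$ takes finitely many values near each point.

**(T4) Composite functions** [BM1]. Let $\rho:N\to U$ be a proper real analytic map of manifolds with semianalytic image, and let $u\in C^\infty(N)$. Suppose that for each $a\in\rho(N)$ there is a formal series $\hat h_a$ at $a$ whose pullback is the Taylor series of $u$ at every point of $\rho^{-1}(a)$. Then $u=h\circ\rho$ for some $h\in C^\infty(U)$.

**Lemma 2.1.** *Let $\Sigma$ be normal.*

(a) *A germ vanishing on $\Sigma_{\rm reg}$ belongs to $(f)$.*

(b) *If $\eta\in\Lambda^1$ and $df\wedge\eta\in f\Lambda^2$, then $\eta\in\mathcal O\,df+f\Lambda^1$. The same holds for formal forms.*

*Proof.* We may take $f$ analytic.

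(a) The holomorphic case is the Nullstellensatz. Suppose a real analytic germ $u$ vanishes on $\Sigma_{\rm reg}$. Its complexification vanishes on the complex hypersurface near each point of $\Sigma_{\rm reg}$. Hence the complex set $\{f=u=0\}$ has dimension $m-1$ at $0$. Since $(f)$ is prime, $u\in(f)$.

In the smooth category this argument applies to analytic germs at every point of $\Sigma$ near $0$, because normality is an open condition and $\Sigma_{\rm reg}$ is dense. So $f$ generates the analytic ideal sheaf of $\Sigma$. Thus $\Sigma$ is coherent and (T2) applies.

(b) In the holomorphic case, $\eta=a\,df$ at the points of $\Sigma_{\rm reg}$, with $a$ holomorphic there. By normality $a$ extends to $\Sigma$, and hence to the ambient germ. Part (a) gives $\eta-a\,df\in f\Lambda^1$. The real analytic case follows by complexifying and taking real parts.

We have proved that
$$\mathcal O/(f)\xrightarrow{\,df\,}\Lambda^1/f\Lambda^1\xrightarrow{\,df\wedge\,}\Lambda^2/f\Lambda^2$$
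is exact for analytic germs. Flatness gives exactness for smooth germs and for formal series. ∎

## 3. A relative Poincaré lemma

The next proposition replaces the quasi-homogeneous Poincaré lemma used in [D]. Step 1 of its proof is the familiar method of integrating a closed 1-form on a resolution; compare [GKP, Theorem 5.4] and [J]. Steps 2 and 3 are needed only in the smooth category.

**Proposition 3.1.** *Let $\Sigma$ be normal. If a closed 2-form $\beta$ has zero pullback to $\Sigma_{\rm reg}$, then $\beta=d(f\alpha)$ for some $\alpha\in\Lambda^1$.*

*Proof.* Write $\beta=d\lambda$. Lemma 2.1(a) gives
$$df\wedge d\lambda\in f\Lambda^3. \tag{1}$$
It suffices to find a function $h$ such that
$$df\wedge(\lambda-dh)\in f\Lambda^2. \tag{2}$$
Indeed, Lemma 2.1(b) then gives $\lambda-dh=a\,df+f\gamma$, so $\beta=d(f(\gamma-da))$.

**Step 1: analytic forms.** Consider the holomorphic case and take $\pi$ as in (T1). Cover $E$ by coordinate polydiscs $U$, centred on $E$, in which $\mathcal I$ is generated by a monomial. Let $H_U$ be the radial homotopy operator, so that $dH_U+H_Ud=\mathrm{id}$ on forms of positive degree.

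The set $E\cap U$ is a union of coordinate hyperplanes. Radial segments ending in $E$ therefore lie in $E$, and $\pi$ contracts them. Consequently
$$H_U\pi^*\eta\ \text{ vanishes on }E\cap U\quad\text{for every }\eta\in\Lambda^1. \tag{3}$$

The form $\pi^*\lambda$ is closed. By (3), its primitives $H_U\pi^*\lambda$ have the same germ at each common point of $E$. They define a holomorphic function near $E$, which descends to $\Sigma$ by (T1). An ambient extension $h$ of this function satisfies (2).

In the real analytic case, complexify (1) and take the real part of $h$.

**Step 2: formal forms.** Let $f$ be analytic and normal. We show that (1) implies (2) when $\lambda$ and $h$ are formal. It is enough to work over $\mathbb C$.

Contracting (1) with $\partial_i$ shows that $(\partial_if)\,d\lambda$ lies in the ideal of the exterior algebra generated by $f$ and $df$. At each $y\in E$, some $(\partial_if)\circ\pi$ is a nonzero element of the domain $\hat{\mathcal O}_{\tilde\Sigma,y}$. Hence the formal pullback $\pi^*d\lambda$ is zero at $y$.

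Let $\lambda_k$ be the Taylor polynomial of $\lambda$ of degree $k$. The coefficients of $d\lambda_k-d\lambda$ have order at least $k$. So the holomorphic form $\pi^*d\lambda_k$ has coefficients in $\mathcal I^k$. The operator $H_U$ preserves divisibility by a monomial. With (3), this shows that $h_{U,k}=H_U\pi^*\lambda_k$ satisfies
$$h_{U,k}|_E=0,\qquad dh_{U,k}\equiv\pi^*\lambda_k\pmod{\mathcal I^k}.$$

Suppose a function germ vanishes at $y\in E$ and its differential has coefficients in $\mathcal I^k$. Radial integration from $y$ shows that the germ belongs to $\mathcal I^k$. Thus the $h_{U,k}$ glue to a section of $\mathcal O_{\tilde\Sigma}/\mathcal I^k$, and these sections are compatible as $k$ varies. By (T1) they come from some $h\in\mathbb C[[x]]$.

Put $\eta=\lambda-dh$. At each $y\in E$, the form $\pi^*\eta$ vanishes modulo $\mathcal I^{k-1}$ for all $k$, so it is zero. Over the fraction field of $\hat{\mathcal O}_{\tilde\Sigma,y}$, the Jacobian matrix of $\pi$ has rank $m-1$. Both covectors $\eta\circ\pi$ and $df\circ\pi$ annihilate it, so they are proportional. The coefficients of $df\wedge\eta$ therefore pull back to zero at every $y\in E$. By injectivity in (T1), they belong to $(f)$. This is (2).

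**Step 3: smooth forms.** Choose a neighbourhood $U$ of $0$ on which (1) holds, $f$ is analytic, and $f$ is normal at every point of $\Sigma$. By (T3), take a proper real analytic map $\rho:N\to U$ with image $\Sigma$.

Apply Step 2 and Lemma 2.1(b) at a point $a\in\Sigma$. They give a real formal series $\hat h_a$ such that the Taylor series of $\lambda$ at $a$ equals $d\hat h_a$ modulo $f$ and $df$. Since $f\circ\rho=0$,
$$\rho^*\lambda=d(\rho^*\hat h_a)\quad\text{formally at each point of }\rho^{-1}(a). \tag{4}$$
In particular $\rho^*\lambda$ is closed.

This form vanishes along curves in the compact fibre $N_0=\rho^{-1}(0)$. By (T3), its local primitives are locally constant on $N_0$. Normalize them to vanish there. They then glue to a primitive $u$ on a neighbourhood of $N_0$. By properness we may shrink $U$ so that $u$ is defined on all of $N$.

Consider the analytic set $\{(y,y')\in N\times N:\rho(y)=\rho(y')\}$. The function $u(y)-u(y')$ has zero derivative along every curve in this set, so it is locally constant on it. It vanishes on $N_0\times N_0$. By properness it vanishes identically after we shrink $U$ again. Thus $u$ is constant on the fibres of $\rho$.

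After adjusting the constant term of each $\hat h_a$, equation (4) gives the hypothesis of (T4). So $u=h\circ\rho$ with $h$ smooth, and $\rho^*(\lambda-dh)=0$.

By Sard's theorem, the surjection $\rho^{-1}(\Sigma_{\rm reg})\to\Sigma_{\rm reg}$ has a dense set of regular values. Hence $\lambda-dh$ has zero pullback to $\Sigma_{\rm reg}$. Lemma 2.1(a) now gives (2). ∎

## 4. The homotopy argument and Theorem A

We use Moser's method [Mo], dividing the homotopy equation by $f$ as in [D]. Normality is not needed until the proof of Theorem A. Suppose that
$$\omega_0^n=f\Omega,\qquad \omega_1=\omega_0+d(f\alpha),\qquad \omega_1^n=gf\Omega,\qquad g(0)\ne0. \tag{5}$$

For a 1-form $\eta$, define a vector field $P\eta$ by
$$i_{P\eta}\Omega=n\,\eta\wedge\omega_0^{n-1}.$$
Then $i_{P\eta}\omega_0=f\eta$. This equation characterizes $P\eta$, since $\omega_0$ is nondegenerate on a dense set. Put
$$V=P\alpha,\qquad X=P(df).$$
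Thus $\omega_1=\omega_0+L_V\omega_0$, and $\omega_0$ is a fold exactly when $X(0)\ne0$.

Let $\omega_t=\omega_0+t\,d(f\alpha)$. We have
$$(d(f\alpha))^k=kf^{k-1}df\wedge\alpha\wedge(d\alpha)^{k-1}+f^k(d\alpha)^k .$$
So the coefficient of $t^k$ in $\omega_t^n$ is divisible by $f$ for $k\ge2$, and by $f^2$ for $k\ge3$. By (5), the coefficient of $t$ is then divisible by $f$ as well. This means that
$$V(f)\,\Omega=n\,df\wedge\alpha\wedge\omega_0^{n-1}\in f\Lambda^m. \tag{6}$$
It follows that $\omega_t^n=g_tf\Omega$, where $g_t$ is polynomial in $t$ and
$$g_t(0)=1+a_1t+a_2t^2. \tag{7}$$
The coefficients are given by
$$a_1\Omega|_0=\frac{n\,d(f\alpha)\wedge\omega_0^{n-1}}{f}\Big|_0,\qquad a_2\Omega|_0=n(n-1)\,df\wedge\alpha\wedge d\alpha\wedge\omega_0^{n-2}\big|_0. \tag{8}$$

**Lemma 4.1.** *Assume (5), that the orientations agree, and that $df\wedge\alpha|_0=0$. Assume also one of the following:*

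(i) $V(0)=0$;

(ii) $df\wedge\omega_0^{n-1}\in f\Lambda^{m-1}$.

*Then $\omega_0$ and $\omega_1$ are equivalent. In particular, this holds if $\alpha(0)=0$ and the orientations agree.*

*Proof.* We have $\omega_t|_0=\omega_0|_0$ and $a_2=0$, so $g_t(0)=1-t+tg(0)$. Over $\mathbb R$ this is positive on $[0,1]$. Over $\mathbb C$ it has at most one zero, and we let $t$ follow a smooth path from $0$ to $1$ avoiding that zero.

In case (i), put $\lambda=f\alpha$. In case (ii), choose a linear function $\ell$ with $d\ell=-\alpha(0)$, and put
$$\lambda=f\alpha+d(f\ell)=f(\alpha+d\ell)+\ell\,df.$$
Note that $df\wedge\omega_t^{n-1}\equiv df\wedge\omega_0^{n-1}$ modulo $f$. In both cases we obtain
$$d\lambda=\omega_1-\omega_0,\qquad \lambda\wedge\omega_t^{n-1}=f\mu_t,\qquad \mu_t|_0=0,$$
with $\mu_t$ polynomial in $t$.

Define $V_t$ by $i_{V_t}(g_t\Omega)=-n\mu_t$. Then $V_t(0)=0$ and
$$(i_{V_t}\omega_t+\lambda)\wedge\omega_t^{n-1}=0.$$
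Hence $i_{V_t}\omega_t=-\lambda$ off $\Sigma$, and everywhere by continuity. The flow $\Phi_t$ of $V_t$ fixes $0$, so it exists near $0$ along the whole path. It satisfies $\Phi_t^*\omega_t=\omega_0$. ∎

**Lemma 4.2.** *Assume (5), that the orientations agree, and that $X(0)=V(0)=0$. Then $\omega_0$ and $\omega_1$ are equivalent.*

*Proof.* If $df(0)=0$, apply Lemma 4.1(i). Suppose $df(0)\ne0$. Both forms then have corank two at $0$, because the Pfaffian has zero differential at matrices of larger corank.

The condition $V(0)=0$ says that $\alpha(0)$ annihilates $\ker\omega_0|_0$. Hence $\alpha(0)=i_Y\omega_0|_0$ for a constant vector field $Y$. Put
$$\psi_s(x)=x+sf(x)Y,\qquad e=1+Y(f)(0).$$
Then $\det D\psi_1(0)=e$, and
$$(\psi_1^*\omega_0)|_0=(\omega_0+df\wedge i_Y\omega_0)|_0=\omega_1|_0 .$$

If $e=0$, the image of $D\psi_1(0)$ lies in $\ker df(0)$. On this hyperplane $\omega_0|_0$ has rank less than $2n-2$, since $X(0)=0$. This contradicts the rank of $\omega_1|_0$. So $e\neq0$ and $\psi_1$ is a diffeomorphism germ.

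The function $f\circ\psi_1$ is $f$ times a unit with value $e$ at $0$. Thus $\omega'=\psi_1^*\omega_0$ has the same Martinet hypersurface as $\omega_0$. It also has the same orientation, since the ratio of the top powers equals $e^2$ at $0$.

The homotopy formula gives
$$\omega'=\omega_0+d(f\alpha'),\qquad \alpha'=\int_0^1\psi_s^*(i_Y\omega_0)\,ds .$$
Since $\omega_0(Y,Y)=0$, we have $\alpha'(0)=\alpha(0)$. Apply Lemma 4.1 to $\omega'$ and $\omega_1=\omega'+d(f(\alpha-\alpha'))$. ∎

**Proof of Theorem A.** Proposition 3.1 gives (5). The admissible fields $V$ are exactly the fields $P\alpha$ with $\alpha$ as in (5), and they satisfy (6).

To prove independence of $V(0)$, suppose $d(f\alpha)=0$. Write $f\alpha=dh$ with $h(0)=0$. By (T3), $h$ vanishes on $\Sigma$, so $h=fa$ by Lemma 2.1(a). Then $a\,df$ vanishes at every point of $\Sigma$, so $a=fb$. Therefore $\alpha=2b\,df+f\,db$, and $(P\alpha)(0)=2b(0)X(0)=0$.

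The equivalence statement is Lemma 4.2.

Finally let $df(0)\ne0$. Put $K=\ker\omega_0|_0=\ker\omega_0^{n-1}|_0$. Since $X(0)=0$, the plane $K$ lies in $\ker df(0)$. Hence
$$i_\xi\omega_1|_0=-\alpha(\xi)\,df|_0\qquad(\xi\in K).$$
Both kernels are planes. They therefore coincide exactly when $\alpha(0)$ annihilates $K$, that is, when $V(0)=0$. ∎

## 5. Cylindrical forms: parts 1 and 2 of Theorem B

Let $\omega$ be cylindrical. Choose coordinates $(z,y)$ with $Z=\partial_z$. The relation $\partial_zf\in(f)$ is a linear ordinary differential equation. It shows that $f$ is a unit times $F(y)=f(0,y)$.

Write $i_{\partial_z}\omega=F\eta$. Dividing the identity
$$i_{\partial_z}\omega^n=nF\eta\wedge\omega^{n-1}$$
by $F$ shows that $\omega^{n-1}|_0\ne0$. So a cylindrical form has three properties:

- its corank at $0$ is two;
- its hypersurface is a product with the $z$-axis, and so cannot have an isolated singularity;
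- the field $Z|_\Sigma$ lies in the kernel of its restriction.

**Part 1.** These properties show that the three listed cases are not cylindrical. Folds are covered by [Mar]. For any other form that is not cylindrical, the field $V$ of Theorem A must vanish at $0$, by the definition of cylindrical. Theorem A gives the result.

**Part 2.** In the notation above, $\eta(\partial_z)=0$. Let $\gamma$ be obtained by integrating the coefficients of $\eta$ from $0$ to $z$. Then
$$\gamma(0)=0,\qquad i_{\partial_z}\gamma=0,\qquad i_{\partial_z}d(F\gamma)=F\eta .$$
The closed form $\omega-d(F\gamma)$ is annihilated by $\partial_z$, so it is a form in the $2n-1$ variables $y$. At $0$ it equals $\omega|_0$, so it has maximal rank $2n-2$. By Darboux's theorem it equals $\tau$ in suitable coordinates $y=(w,p,q)$.

Replacing the coordinate $z$ by $-z$ if necessary, we may assume that $\omega$ and $\omega_{F,0}$ have the same orientation. Now
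$$\omega=\omega_{F,0}+d\big(F(\gamma-z\,dw)\big),$$
and $\gamma-z\,dw$ vanishes at $0$. By Lemma 4.1, the two forms are equivalent.

Suppose also that $dF(0)=0$, and let $\omega_1$ have the same hypersurface and restriction as $\omega$. Proposition 3.1 gives $\omega_1-\omega_{F,0}\in d(F\Lambda^1)$. We can therefore choose $c$ so that
$$\omega_1=\omega_{F,c}+d(F\alpha),\qquad \alpha(\partial_w)(0)=0 .$$
Replacing $z$ by $-z$ changes $\omega_{F,c}$ by $d(-2zF\,dw)$ and leaves the covector $\alpha(0)$ unchanged. So we may again assume that the orientations agree.

Modulo $F$ we have
$$dF\wedge\omega_{F,c}^{n-1}\equiv F_w\,dw\wedge\tau^{n-1}.$$
Thus (6) gives $F_w\,\alpha(\partial_z)\in(F)$. There are two cases.

- If $\alpha(\partial_z)(0)=0$, then $\alpha\wedge\tau^{n-1}|_0=0$, and Lemma 4.1(i) applies.
- Otherwise $F_w\in(F)$, and Lemma 4.1(ii) applies.

In both cases $\omega_1$ is equivalent to $\omega_{F,c}$. ∎

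## 6. The modulus: part 3 of Theorem B

Write $p=p_1$, $q=q_1$ and $\omega_c=\omega_{F,c}$. The function
$$F=w(p+w^3/3)+q^2$$
is an indefinite quadratic form of rank three in suitable coordinates. Hence $\Sigma$ is normal in all three categories.

The map $(z,w,p,q)\mapsto(-z,-w,-p,-q)$ takes $\omega_c$ to $\omega_{-c}$. It remains to prove that $c$ is an invariant up to sign.

Let $\mathcal K$ be the module of vector fields $Z$ with $i_Z\omega_c\in F\Lambda^1$. It contains $\partial_z$ and
$$W=\partial_w+(z+c)(2q\,\partial_p-w\,\partial_q).$$
To check the second assertion, use
$$\omega_c\equiv\tau+(z+c)\,dF\wedge dw\pmod F,\qquad W(F)=F_w,\qquad i_W\tau=(z+c)(dF-F_w\,dw).$$
The fields $\partial_z,W,\partial_{p_i},\partial_{q_i}$ form a frame, and $\omega_c$ is nondegenerate on the span of the last $2n-2$. So $\mathcal K$ is generated by $\partial_z$, $W$ and the vector fields divisible by $F$.

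Define ideals by $I_0=(F)$ and $I_{j+1}=I_j+\mathcal K(I_j)$. They are intrinsically attached to $\omega_c$. Since $F_w=p+\tfrac43w^3$, we find
$$I_1=\big(F,\ p+\tfrac43w^3\big),\qquad I_2=I_1+(e_c),\qquad e_c=2w^2+(z+c)q .$$
Pass to Taylor series and eliminate $p$. The quotient by $I_1$ is
$$R=\mathbb K[[z,w,q,p_2,q_2,\dots]]/(q^2-w^4).$$
An equivalence between $\omega_c$ and $\omega_{c'}$ induces an automorphism of $R$ taking $(e_{c'})$ to $(e_c)$.

This automorphism permutes the minimal primes $(q+w^2)$ and $(q-w^2)$, so it preserves their sum $J=(q,w^2)$. It therefore acts on the plane $J/\mathfrak m_RJ$, which has basis $q,w^2$. The action permutes the lines $[q+w^2]$ and $[q-w^2]$. It fixes the line $[w^2]$, because that line is the kernel of the natural map to $\mathfrak m_R/\mathfrak m_R^2$.

A transformation of a projective line is determined by three points. Our transformation is therefore the identity or the one induced by $q\mapsto-q$. It takes $[2w^2+c'q]$ to $[2w^2+cq]$. Hence $c'=\pm c$. ∎

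## 7. Proof of Theorem C

### 7.1. The restriction determines the other data

Put $\omega_0=\omega$, and let $\omega_1$ have the same hypersurface and restriction. By [Mar] we may assume that they are not folds, so $X(0)=0$. Proposition 3.1 gives (5). By Lemma 4.2 it suffices to prove that $V(0)=0$ and that the orientations agree. Both assertions concern finite jets, so we compute with Taylor series.

The ring $R=\mathbb K[[x]]/(f)$ is a normal domain by Serre's criterion. By hypothesis, the components of $X$ generate an ideal of height at least two in $R$. In particular, over the fraction field of $R$,
$$\omega_0^n=0,\qquad df\wedge\omega_0^{n-1}\ne0 .$$
Over that field, $\ker\omega_0$ is therefore a plane and $\ker\omega_0\cap\ker df$ is a line. This line contains $X\neq0$, and by (6) it contains $V$. So $V=\kappa X$ for some $\kappa$ in the fraction field.

In the localization of $R$ at any height-one prime, some component of $X$ is a unit. Thus $\kappa$ belongs to all these localizations, and $\kappa\in R$ by normality. Lifting to $\mathbb K[[x]]$, we obtain
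$$V=\kappa X+fY$$
for a formal vector field $Y$. In particular $V(0)=0$.

Contract this equation with $\omega_0$ and divide by $f$. The result is $\alpha=\kappa\,df+\theta$, where $\theta=i_Y\omega_0$. We have
$$d\theta=L_Y\omega_0,\qquad n\,\theta\wedge\omega_0^{n-1}=f\,i_Y\Omega. \tag{9}$$
Put $b=Y(f)(0)$. We compute the coefficients (8), using $df\wedge\omega_0^{n-1}|_0=0$.

First,
$$n\,d(f\alpha)\wedge\omega_0^{n-1}=f\big(n\,d\kappa\wedge df\wedge\omega_0^{n-1}+Y(f)\Omega+L_Y(f\Omega)\big).$$
Hence $a_1=2b$.

Next,
$$a_2\Omega|_0=n\,df\wedge\theta\wedge L_Y(\omega_0^{n-1})|_0 .$$
Apply $L_Y$ to the second identity in (9), multiply by $df$ on the left, and evaluate at $0$. This gives
$$a_2\Omega|_0=b\,df\wedge i_Y\Omega|_0=b^2\Omega|_0.$$

By (7), $g(0)=(1+b)^2$. Since $g(0)\ne0$, it is positive in the real categories. This proves part 1. ∎

### 7.2. The exceptional set has infinite codimension

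We adapt the standard finite determinacy and genericity arguments of Mather and Tougeron; see [T].

Let $\mathcal S$ be the space of skew $m\times m$ matrices, and let $M(x)\in\mathcal S$ be the matrix of $\omega$. We may take $f=\operatorname{Pf}M$.

**The transverse local model.** Suppose $M$ is transverse to the rank stratum at a point of corank $2r>0$. Split off an invertible block of size $m-2r$, and let $M^\sharp$ be its $2r\times2r$ Schur complement. Then $f$ is a unit times $\operatorname{Pf}M^\sharp$. Transversality says that the entries of $M^\sharp$ above the diagonal are part of a coordinate system.

The regular points of the Pfaffian hypersurface are the matrices of corank two, and they are dense in it over either field. Its singular locus is empty or has codimension six. So $\Sigma$ is normal at such a point, and $\Sigma_{\rm reg}$ is dense in $\Sigma$ nearby.

**A finiteness condition.** Let $T(M)\subset\mathcal O\otimes\mathcal S$ be the submodule generated by the $\partial_iM$ and by $CM+MC^{\mathsf T}$ for all constant matrices $C$. The values of these generators span $\mathcal S$ at a point exactly when $M$ is transverse to the rank stratum there. Put
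$$Q(\omega)=\frac{\mathcal O\otimes\mathcal S}{T(M)}\ \oplus\ \frac{\mathcal O}{I(\omega)+(x_4,\dots,x_m)} .$$
Call $\omega$ *finite* if $\dim_{\mathbb K}Q(\omega)<\infty$. Part 2 follows from the next two lemmas.

**Lemma 7.1.** *A finite singular symplectic form with $\Sigma\ne\{0\}$ has a normal Martinet hypersurface and satisfies $\operatorname{ht}\hat I(\omega)\ge3$.*

*Proof.* Finiteness of the second summand gives the height bound. The formal ideal $(f,\partial_1f,\dots,\partial_mf)$ contains $\hat I(\omega)$, so it too has height at least three. Hence any analytic generator of $(f)$, in any coordinates, is normal.

Finiteness of the first summand gives $\mathfrak m^k\otimes\mathcal S\subset T(M)$ for some $k$. So $M$ is transverse to the rank strata on a punctured neighbourhood of $0$. By the local model and the assumption $\Sigma\ne\{0\}$, the set $\Sigma_{\rm reg}$ is dense in $\Sigma$.

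It remains to find an analytic generator in the smooth category. Let $M'$ be the Taylor polynomial of $M$ of degree $k+1$, and put $M_t=M+t(M'-M)$. Work with smooth germs in $(x,t)$ at $(0,t_0)$, where $t_0\in[0,1]$. Let $\mathfrak m$ still denote the ideal generated by $x$.

The generators of $T(M_t)$ and $T(M)$ agree modulo $\mathfrak m^{k+1}$. By Nakayama's lemma, $\mathfrak m^k\otimes\mathcal S\subset T(M_t)$. Since the entries of $M'-M$ lie in $\mathfrak m^{k+2}$, we can write
$$-\partial_tM_t=\xi_t(M_t)+C_tM_t+M_tC_t^{\mathsf T},$$
where $C_t$ is a smooth matrix and $\xi_t$ is a vector field with $\xi_t(0)=0$. For $f_t=\operatorname{Pf}M_t$ this gives
$$\partial_tf_t+\xi_t(f_t)=-(\operatorname{tr}C_t)f_t .$$
The flow of $\xi_t$ therefore identifies the ideals $(f_t)$ for $t$ near $t_0$. By compactness of $[0,1]$, a diffeomorphism germ takes $(f)$ to the ideal generated by the polynomial $\operatorname{Pf}M'$. ∎

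**Lemma 7.2.** *The closed 2-form germs that are not finite form a set of infinite codimension.*

*Proof.* The condition
$$\dim Q(\omega)/\mathfrak m^{k+1}Q(\omega)>k$$
is a rank condition on a matrix depending polynomially on the $(k+1)$-jet of $\omega$. It defines an algebraic set $B_k$ of $(k+1)$-jets of closed forms.

If the condition fails, then $\mathfrak m^jQ=\mathfrak m^{j+1}Q$ for some $j\le k$. Nakayama's lemma then gives $\dim Q\le k$. Consequently $\omega$ is finite exactly when its jet avoids some $B_k$. Also, for $l\ge k$, the set $B_l$ lies in the preimage of $B_k$.

We must show that $\operatorname{codim}B_k\to\infty$. It is enough to do this over $\mathbb C$, since the real codimension of the set of real points is at least the complex codimension.

*Claim: every jet of a closed 2-form has a finite representative.*

Let $J^1$ be the space of 1-jets of closed 2-forms, and let $S\subset J^1$ be defined by $f=0$ and $df\wedge\omega^{n-1}=0$. We first check that $\operatorname{codim}S\ge3$. Jets of corank at least four have codimension six. Jets of corank two have codimension one. At such a jet, choose linear coordinates in which the kernel is spanned by $\partial_1,\partial_2$. The remaining equations of $S$ become
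$$\partial_1M_{12}=\partial_2M_{12}=0.$$
They are independent, as one sees by adding the closed forms $(ax_1+bx_2)\,dx_1\wedge dx_2$.

Represent a given $r$-jet by a closed polynomial form $\omega$. Let $\mathcal P$ be the space of polynomial 1-forms whose coefficients contain only terms of degrees $r+2$, $r+3$ and $r+4$. Adding $d\zeta$, with $\zeta\in\mathcal P$, does not change the $r$-jet at $0$.

At any $x\ne0$, elements of $\mathcal P$ realize all 2-jets of 1-forms. To see this, multiply forms with coefficients of degree at most two by $\ell^{r+2}$, where $\ell$ is linear and $\ell(x)\ne0$. Thus the affine map
$$\mathcal P\to J^1,\qquad \zeta\mapsto j^1_x(\omega+d\zeta)$$
is surjective for each $x\neq0$.

By parametric transversality, for almost every $\zeta$ the matrix of $\omega+d\zeta$ is transverse to all rank strata off $0$. Moreover, with $\mathbb C^3=\{x_4=\dots=x_m=0\}$, the variety
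$$\{(x,\zeta)\in(\mathbb C^3\setminus0)\times\mathcal P:\ j_x^1(\omega+d\zeta)\in S\}$$
has dimension at most $\dim\mathcal P$. Its fibre over a general $\zeta$ is therefore finite. For $\zeta$ with both properties, the support germs of both summands of $Q(\omega+d\zeta)$ lie in $\{0\}$. The Nullstellensatz proves the claim.

Now suppose $B_k$ is nonempty, and apply the claim to one jet in each of its irreducible components. For large $l$, the preimage of each component in the space of $(l+1)$-jets is not contained in $B_l$. These preimages are irreducible and cover $B_l$. Hence $\operatorname{codim}B_l>\operatorname{codim}B_k$, and the codimensions tend to infinity. ∎

This completes the proof of Theorem C.
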